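\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\TT}{\mathbf T}
\newcommand{\BT}{\mathbb T}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\oO}{\mathcal O}
\newcommand{\vv}{\mathsf v}
\newcommand{\ww}{\mathsf w}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\Rhom}{\mathbf R\mathcal Hom}
\DeclareMathOperator{\rk}{rk}
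\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Or}{Or}

\title[Signs and locality on toric CY 4-folds]{Signs and locality in DT theory of surfaces on toric Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monavari proposed sign rules for the vertex and edge terms of curves on a toric Calabi-Yau 4-fold and showed that they do not depend on a preferred axis. We give sign rules for the vertex, edge and face terms of surfaces and compute their exact dependence on the axis. After an explicit correction, which depends only on the underlying 2-cycle, they are induced by a global orientation of the Hilbert scheme. The correction can be absorbed into the local terms if the 4-fold has at most two compact divisors. We construct a 4-fold with three compact divisors on which no local sign rule exists.
\end{abstract}
\maketitle

\section{Introduction}

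\subsection{DT theory of surfaces}
Let $X$ be a quasi-projective Calabi-Yau 4-fold and let $H$ be the Hilbert scheme of proper closed subschemes $Z\subset X$ of dimension at most 2. Serre duality makes the virtual tangent space $T_Z^\vir=\RHom(I_Z,I_Z)_0[1]$ self-dual. The construction of Oh-Thomas \cite{OT}, which follows Borisov-Joyce \cite{BJ}, then gives a virtual cycle on each connected component of $H$; see \cite{BKP1} for the case of surfaces. This cycle depends on an \emph{orientation}. Orientations exist under a topological condition on $X$, by work of Cao-Gross-Joyce and Joyce-Upmeier \cite{CGJ,JU} in the compact case and of Bojko and Karpov \cite{Boj,Kar} in the non-compact case.

\subsection{The sign problem on toric CY 4-folds}
Suppose that $X$ is toric, in the sense of Section \ref{sec:toric}, and let $\TT$ be the 3-dimensional torus preserving the volume form. Virtual localization expresses the invariants as sums over the fixed points $Z\in H^\TT$, with weights
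\[
\ww(Z)=\sqrt{e^\TT}(-T_Z^\vir).
\]
A fixed point is described by one solid partition $\pi_\alpha$ for each toric chart. Up to sign, $\ww(Z)$ is a product of explicit vertex, edge and face factors \cite{NP2,BKP2}. The problem is to find the sign.

For points on $\BC^4$, the sign was predicted by Nekrasov-Piazzalunga \cite{NP1} and established by Kool-Rennemo \cite{KR}. For curves, Monavari \cite{Mon}, extending \cite{CKM}, conjectured signs for the vertex and edge terms. His formulas single out a coordinate axis, and his main theorem says that the signed terms are \emph{canonical}: they do not depend on this axis. Liu \cite{Liu} gave another conjectural prescription for curves. For surfaces, deriving the signs from a global orientation is among the open questions of Bae-Kool-Park \cite{BKP2}.

We solve the sign problem for all subschemes of dimension at most 2.
\begin{itemize}
\item One formula gives square roots and signs for the vertex, edge and face terms. A change of axis multiplies each signed term by an explicit sign, which depends only on the multiplicities $d$ of the 2-dimensional components of $Z$ (Theorem \ref{thm:canonical}). The case $d=0$ is Monavari's theorem. For surfaces, no choice of signs makes the vertex symmetric in the four axes (Example \ref{ex:planes}).
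\item There is an orientation of $H$ for which $\ww(Z)$ is the product of these signed terms and of $(-1)^{Q(d)}$, where $Q$ is an explicit quadratic function (Theorem \ref{thm:global}). One can take $Q=0$ if $X$ has no compact divisor. For $d=0$ we obtain the rules conjectured in \cite{Mon}.
\item If $X$ has at most two compact divisors, then $Q$ can be absorbed into the vertex signs (Theorem \ref{thm:local}). This bound is sharp. On some $X$ with three compact divisors, no orientation admits a formula $\ww(Z)=\prod_\alpha W_\alpha(\pi_\alpha)$, whatever the functions $W_\alpha$ (Theorem \ref{thm:nonlocal}).
\end{itemize}
The last two theorems give a sufficient condition for locality and an obstruction to it, for any number of compact divisors. We do not classify all the 4-folds that admit a local rule.

The splitting into vertex, edge and face terms follows \cite{NP2,BKP2}, which build on \cite{MNOP}. Our square roots come from Euler forms of divisors, as in the standard orientation on the canonical bundle of a 3-fold (see \cite{Kar}). We read off signs from the action of the full 4-dimensional torus, an idea that appears in \cite{Liu}.

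\subsection{Relation to String Theory}
Nekrasov-Piazzalunga \cite{NP2} count bound states of $D$-branes on a toric Calabi-Yau 4-fold, including $D4$-branes, by gluing local factors. That such factors assemble to a global orientation has remained conjectural (see also \cite[Sec.~4]{PSY}). Theorem \ref{thm:nonlocal} shows that no prescription of this shape gives the Oh-Thomas weights on every $X$. The obstruction is a sequence of deformations that exchanges the roles of two surfaces meeting transversally.

\section{Hilbert schemes of surfaces on toric Calabi-Yau 4-folds}

\subsection{Toric varieties}\label{sec:toric}
A toric Calabi-Yau 4-fold will be a smooth toric 4-fold $X$ with $K_X\cong\oO_X$ that is defined by a Newton polyhedron. That is, $X$ has a fixed point and is projective over an affine toric variety. Its fan is the cone over a regular unimodular triangulation of a 3-dimensional lattice polytope.

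Let $\BT$ be the dense torus, $M$ its character lattice and $R=\BZ[M]=K^0_\BT(\pt)$. Let $n_i$ be the ray generators and $D_i$ the corresponding divisors. We view a cone as a set $\tau$ of indices and write $V_\tau=\bigcap_{i\in\tau}D_i$. We call $\tau$ \emph{compact} if $V_\tau$ is. Compact cones with $4$, $3$ and $2$ elements are the \emph{vertices}, \emph{edges} and \emph{faces}. We identify a face with its surface and denote the set of faces by $F$. For an edge $\tau$ and $i\in\tau$ we set $m_i=D_i\cdot V_\tau$, so that $\sum_{i\in\tau}m_i=-2$.

The chart $U_\alpha$ of a vertex $\alpha$ has coordinates $x_i$ of weight $t_i$, for $i\in\alpha$. The character $\kappa=\prod_{i\in\alpha}t_i$ is independent of $\alpha$, and $\TT=\ker\kappa$. Put $P_\rho=\prod_{i\in\rho}(1-t_i)$ for $\rho\subset\alpha$.

Let $G$ be the Grothendieck group of $\BT$-equivariant coherent sheaves with proper support. For $a\in G$, let $a|_\alpha\in\operatorname{Frac}R$ be the character of its sections over $U_\alpha$. For compact $\rho$ and $\nu\in\BZ^\rho$, set
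\[
e_{\rho,\nu}=\bigl[\oO_{V_\rho}\bigl(-\textstyle\sum_{i\in\rho}\nu_iD_i\bigr)\bigr].
\]
Then $e_{\rho,\nu}|_\alpha$ is $t^\nu/P_{\alpha\setminus\rho}$ if $\rho\subset\alpha$, and is zero otherwise.

\begin{lemma}\label{lem:basis}
The classes $e_{\rho,\nu}$ form a $\BZ$-basis of $G$, and $G$ is torsion-free over $R$. Those with $i\in\rho$ form a basis of the analogous group $G_i$ of $D_i$.
\end{lemma}
\begin{proof}
Every sheaf in question is filtered by equivariant sheaves on compact $V_\rho$. The $e_{\rho,\nu}$ span the equivariant $K$-group of the open orbit of $V_\rho$. The localization sequence and induction on dimension show that our classes span $G$. For fixed $\alpha$ the functions $t^\nu/P_{\alpha\setminus\rho}$ are linearly independent, by partial fractions in each variable. So the classes are independent, and $G$ embeds in $\bigoplus_\alpha\operatorname{Frac}R$. The same argument applies to $D_i$.
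\end{proof}

We write $a=\sum_\rho a_\rho$ accordingly, and $|a_\rho|$ for the sum of the coefficients of $a_\rho$. Let $G_{\le2}$ be the $R$-submodule spanned by the $e_{\rho,\nu}$ with $|\rho|\ge2$. The \emph{2-cycle} of $a\in G_{\le2}$ is
\[
d(a)=(d_{ij})\in\BZ^F,\qquad d_{ij}=|a_{\{i,j\}}|.
\]
We set $d_{ij}=0$ if $\{i,j\}$ is not a face.

By \cite{BKP2}, $H^\TT=H^\BT$ is reduced and 0-dimensional. For $Z\in H^\TT$ and $a=[\oO_Z]$, the function $a|_\alpha$ is the character of the solid partition $\pi_\alpha$. For a face $\rho$ we have $a_\rho=\sum_{\nu\in\lambda_\rho}e_{\rho,\nu}$, where $\lambda_\rho$ is the partition describing $Z$ transversally to $V_\rho$. For an edge or a vertex, $a_\rho$ records the renormalized character of the corresponding plane or solid partition, and $|a_\rho|$ is its renormalized volume.

\subsection{Square roots}
For $V\in R$ let $V^\dagger=\kappa^{-1}\overline V$. This involution fixes no character, because $\kappa$ is primitive. A \emph{square root} of $V=V^\dagger$ is an element $\vv\in R$ with $\vv+\vv^\dagger=V$. Any $W$ with $W^\dagger=-W$ has the form $U-U^\dagger$, and
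\[
\phi(W)=\rk U\in\BZ/2
\]
is well defined and additive. Identities between exponents of $-1$ are always meant modulo 2.

Let $\delta(\vv)$ be the sum of the coefficients of $1,\kappa,\kappa^2,\dots$ in $\vv$. Denote the $\TT$-fixed and $\TT$-moving parts by $\fix$ and $\mov$, and set
\[
\langle\vv\rangle=(-1)^{\delta(\vv)}e^\TT(-\vv^\mov).
\]
We have $\delta(U)+\delta(U^\dagger)=\rk U^\fix$, and $\dagger$ restricts to duality on $\TT$. Hence
\begin{equation}\label{eq:bracket}
\langle\vv+\vv'\rangle=\langle\vv\rangle\langle\vv'\rangle,\qquad
\langle U-U^\dagger\rangle=(-1)^{\rk U}.
\end{equation}

\begin{prop}\label{prop:movable}
For $Z\in H^\TT$, the groups $\Ext^*(I_Z,I_Z)_0$ have no $\TT$-fixed part.
\end{prop}
\begin{proof}
Let $\operatorname{Spec}A$ be an invariant affine open subset, so that $A\subset\BC[M]$, and let $I\subset A$ be the ideal of $Z$. Each generator in the Taylor resolution $T_\bullet$ of $I$ has the weight of a monomial in $I$. For $j\ge0$ the monomial of weight $\kappa^j$ lies in $A$. So every map $T_k\to\BC[M]$ of weight $\kappa^j$ has image in $I$, and
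\[
\RHom_A(I,I)_{\kappa^j}=\RHom_A(I,\BC[M])_{\kappa^j}=\BC[M]_{\kappa^j}=A_{\kappa^j}.
\]
Thus the trace-free part vanishes in weight $\kappa^j$. The \v Cech complex gives the same vanishing on $X$. Serre duality exchanges the weights $\kappa^j$ and $\kappa^{-1-j}$.
\end{proof}

\subsection{The vertex formalism}
Write $\chi(a)=\chi(\oO_X,a)$. The equivariant Euler forms of $X$ and of $D_i$, defined on $G$ and on $G_i$, are
\[
\chi(a,b)=\sum_\alpha\overline{P_\alpha}\;\overline{a|_\alpha}\;b|_\alpha,\qquad
\chi_i(a,b)=\sum_{\alpha\ni i}\overline{P_{\alpha\setminus i}}\;\overline{a|_\alpha}\;b|_\alpha .
\]
They are sesquilinear with values in $R$, and
\begin{equation}\label{eq:serre}
\chi(b,a)^\dagger=\chi(a,b),\qquad \chi_i(a,b)+\chi_i(b,a)^\dagger=\chi(a,b).
\end{equation}
Their ranks are the non-equivariant Euler forms. By Riemann-Roch, such a rank vanishes if the dimensions of the two classes add up to less than the ambient dimension. If the dimensions are complementary, it is the intersection number up to sign.

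Let $\tau$ be a vertex, an edge or a face, and choose an axis $i\in\tau$. For $a,b\in G_{\le2}$ define
\begin{equation}\label{eq:h}
h^i_\tau(a,b)=\sum_{\substack{\rho\cup\rho'=\tau\\ i\in\rho\cap\rho'}}\chi_i(a_\rho,b_{\rho'})
+\sum_{\substack{\rho\cup\rho'=\tau\\ i\notin\rho}}\chi(a_\rho,b_{\rho'}),
\qquad
\vv^i_\tau=\chi(a_\tau)-h^i_\tau(a,a).
\end{equation}
The form $h^i_\tau$ is biadditive, and \eqref{eq:serre} gives
\begin{equation}\label{eq:hsym}
h^i_\tau(a,b)+h^i_\tau(b,a)^\dagger=\sum_{\rho\cup\rho'=\tau}\chi(a_\rho,b_{\rho'}).
\end{equation}
For $a=[\oO_Z]$ we have $T_Z^\vir=\chi(a)+\chi(a)^\dagger-\chi(a,a)$. Therefore $\sum_\tau\vv_\tau^{i}$ is a square root of $T^\vir_Z$, for any choice of one axis in each $\tau$. The term $\vv^i_\tau$ is determined by $\pi_\alpha$, for any vertex $\alpha\supset\tau$.

\subsection{The vertex, edge and face signs}
For $d\in\BZ^F$ put $\oO_d=\sum_Sd_S[\oO_S]$, and for $a\in G_{\le2}$ put $a^\circ=a-\oO_{d(a)}$. After forgetting the torus action, each $a^\circ_\tau$ is a class of dimension at most 1 on $V_\tau$. We write $D_i\cdot a_\tau^\circ$ for the degree of $D_i$ on its curve class, and set
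\[
s^i_\tau(a)=\rk h^i_\tau(a^\circ,\oO_{d(a)})+D_i\cdot a^\circ_\tau\in\BZ/2 .
\]
For dimension reasons and by \eqref{eq:serre}, $\rk h_\tau^i(a^\circ,b^\circ)=0$ and $\rk h^i_\tau(b^\circ,\oO_d)=-\rk h^i_\tau(\oO_d,b^\circ)$. It follows that
\begin{equation}\label{eq:spolar}
s^i_\tau(a+b)-s^i_\tau(a)-s^i_\tau(b)=\rk h^i_\tau(a,b)-\rk h^i_\tau(\oO_{d(a)},\oO_{d(b)}).
\end{equation}

\begin{definition}\label{def:sign}
The \emph{signed term} of $a$ at $\tau$, relative to the axis $i$, is
\[
\ww^i_\tau=(-1)^{\sigma^i_\tau}\,e^\TT\bigl(-(\vv^i_\tau)^\mov\bigr),\qquad
\sigma^i_\tau=\rk\chi(a_\tau)+\delta(\vv^i_\tau)+s^i_\tau(a).
\]
\end{definition}

For $a=[\oO_Z]$, evaluating the intersection numbers gives
\begin{align*}
s^i_\tau&=\sum_{j\in\tau\setminus i}d_{ij}\,|a_{\tau\setminus j}| &&\text{for a vertex},\\
s^i_\tau&=|a_\tau|(m_i+m_jd_{ij}+m_kd_{ik})\\
&\quad+d_{ij}\sum_{\nu\in\lambda_{ik}}(m_i\nu_i+m_k\nu_k)+d_{ik}\sum_{\nu\in\lambda_{ij}}(m_i\nu_i+m_j\nu_j)&&\text{for an edge }\{i,j,k\},\\
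s^i_\tau&=\sum_{\nu\in\lambda_{ij}}K_{V_\tau}\cdot(\nu_iD_i+\nu_jD_j)|_{V_\tau}&&\text{for a face }\{i,j\}.
\end{align*}
We now determine how the signed terms depend on the axis.

\begin{theorem}\label{thm:canonical}
Let $a\in G_{\le2}$ have 2-cycle $d$, and let $i,j\in\tau$ be distinct. Then $\ww^i_\tau=(-1)^{c^{ij}_\tau(d)}\ww^j_\tau$, where
\[
c^{ij}_\tau(d)=
\begin{cases}
d_{ik}d_{jl}+d_{il}d_{jk}&\tau=\{i,j,k,l\},\\
m_kd_{ik}d_{jk}+(1+m_j)d_{ij}d_{ik}+(1+m_i)d_{ij}d_{jk}&\tau=\{i,j,k\},\\
\bigl(1+\tfrac12V_\tau^2\bigr)d_{ij}&\tau=\{i,j\}.
\end{cases}
\]
Here $V_\tau^2$ is the self-intersection number in $X$, which is even.
\end{theorem}
\begin{proof}
Put $g=h^i_\tau-h^j_\tau$. By \eqref{eq:hsym} we have $g(b,a)=-g(a,b)^\dagger$. So $\psi(a)=\phi(g(a,a))$ is defined, and
\begin{equation}\label{eq:psipolar}
\psi(a+b)-\psi(a)-\psi(b)=\rk g(a,b).
\end{equation}
By \eqref{eq:bracket}, it suffices to prove
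\begin{equation}\label{eq:canonical}
\psi(a)+s^i_\tau(a)+s^j_\tau(a)=\psi(\oO_d)=c^{ij}_\tau(d).
\end{equation}

By \eqref{eq:spolar} and \eqref{eq:psipolar}, the difference of the two sides of the first equality is additive in $a$. We may thus take $a=e=e_{\rho,\nu}$, and every term vanishes unless $\rho=\tau$. In that case the formula for $\chi_i$ gives $g(e,e)=U-U^\dagger$, with
\[
U=\sum_{\alpha\supset\tau}t_i^{-1}\,\overline{P_{\alpha\setminus\{i,j\}}}\;\overline{e|_\alpha}\;e|_\alpha
=\chi\Bigl(V_\tau,\ \oO(D_i)\prod_{k\in\tau\setminus\{i,j\}}\bigl(1-\oO(D_k)\bigr)\Bigr).
\]
There are three cases.
\begin{itemize}
\item For a vertex, $\rk U=s^i_\tau(e)=s^j_\tau(e)=0$.
\item For an edge, these three numbers are $-m_k$, $m_i$ and $m_j$, whose sum is even.
\item For a face, $K_{V_\tau}=(D_i+D_j)|_{V_\tau}$, so $\rk U=1-\frac12V_\tau^2$ for every $\nu$. Thus $\psi(e)=\psi(\oO_{V_\tau})$. Also $s^i_\tau(e)=(D_i+D_j)\cdot e^\circ=s^j_\tau(e)$.
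\end{itemize}
This proves the first equality, and the second one for faces.

For a vertex or an edge, \eqref{eq:psipolar} shows that $\psi(\oO_d)$ is the sum of $d_\rho d_{\rho'}\rk g(\oO_{V_\rho},\oO_{V_{\rho'}})$ over unordered pairs of faces with $\rho\cup\rho'=\tau$. For a vertex, the pairs $(ik,jl)$, $(il,jk)$ and $(ij,kl)$ give the ranks $-1$, $-1$ and $0$. For an edge, the pairs $(ik,jk)$, $(ij,ik)$ and $(ij,jk)$ give
\[
-V_{ik}\cdot V_{jk}=-m_k,\qquad \rk\chi_i(\oO_{V_{ij}},\oO_{V_{ik}})=-1-m_j,\qquad
-\rk\chi_j(\oO_{V_{ij}},\oO_{V_{jk}})=1+m_i .\qedhere
\]
\end{proof}

\begin{example}\label{ex:planes}
Suppose that, in a chart $\alpha=\{1,2,3,4\}$, the subscheme $Z$ is the union of $S=\{x_3=x_4=0\}$ and $S'=\{x_1=x_2=0\}$. Locally $a=\oO_S+\oO_{S'}-\oO_{\pt}$, and
\begin{align}
\vv^4_\alpha&=-1-\chi(\oO_{S'},\oO_S-\oO_\pt)+\chi_4(\oO_S,\oO_\pt)+\chi_4(\oO_\pt,\oO_S)-\chi_4(\oO_\pt,\oO_\pt)\label{eq:planes}\\
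&=-1-(t_1t_2)^{-1}+\overline{P_{12}}+(1-t_3^{-1})\bigl(1+(t_1t_2)^{-1}\bigr)-\overline{P_{123}}\notag\\
&=-(t_1t_3)^{-1}-(t_2t_3)^{-1},\notag
\end{align}
in agreement with \cite{BKP2}. With $\omega_i=c_1^\TT(t_i)$ we get
\begin{equation}\label{eq:antisym}
\langle\vv^4_\alpha\rangle=(\omega_1+\omega_3)(\omega_2+\omega_3)=\omega_1\omega_2-\omega_3\omega_4=e^\TT(T_\pt S)-e^\TT(T_\pt S').
\end{equation}
The permutation $(13)(24)$ preserves the solid partition and negates this weight. So no sign rule makes the vertex for surfaces covariant under permutations of the axes.
\end{example}

\subsection{Points and curves}
We compare Definition \ref{def:sign} with the rules of \cite{Mon}, taking $i=4$.

\begin{lemma}\label{lem:boxes}
Let $\pi\subset\BZ^n_{\ge0}$ be a finite partition with character $Z_\pi$, and define $\delta$ using $\kappa=t_1\cdots t_n$. Then
\[
\delta\bigl(Z_\pi-\overline{P_{1\dots n-1}}\;\overline{Z_\pi}Z_\pi\bigr)=-\#\{\nu\in\pi:\nu_1=\dots=\nu_{n-1}<\nu_n\}.
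\]
\end{lemma}
\begin{proof}
Write $Z_\pi=\sum_kZ_kt_n^k$, where $Z_k$ is the character of the $k$-th slice. By the Taylor resolution, $P_{1\dots n-1}Z_k-1$ is a combination of monomials $t^b$ with $b\in\BZ_{\ge0}^{n-1}$ outside that slice. For $j\ge0$, the point $b+(j,\dots,j)$ then lies outside the $(k+j)$-th slice. So the coefficient of $\kappa^j$ in $\overline{P_{1\dots n-1}}\,\overline{Z_\pi}Z_\pi$ is the number of $k\ge0$ with $(j,\dots,j,j+k)\in\pi$. The term $k=0$ cancels against $Z_\pi$.
\end{proof}

\begin{prop}\label{prop:curves}
If $\dim Z\le1$, the $\ww^i_\tau$ are the signed vertex and edge terms of \cite[Secs.~2.3--2.5]{Mon}.
\end{prop}
\begin{proof}
For $d=0$, formula \eqref{eq:h} restricts on $\TT$ to the square roots denoted $\vv^i_\pi$ and $\mathsf e^i_\lambda$ there.

Consider an edge $\tau=\{2,3,4\}$ with plane partition $\lambda$. Then $\vv^4_\tau$ is the Euler characteristic on $\BP^1$ of $Z_\lambda-\overline{P_{23}}\,\overline{Z_\lambda}Z_\lambda$, where $t^\nu$ stands for $\oO(-\sum\nu_iD_i)$. The cohomology of this line bundle has weights of the form $t^\nu t_1^k$. For $j\ge0$, it can contain $\kappa^j$ only if $\nu=(j,j,j)$. In that case the bundle has degree $2j$ and $\kappa^j$ occurs once, in $H^0$. Lemma \ref{lem:boxes} now gives Monavari's edge sign
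\[
\sigma^4_\tau=\sum_{\nu\in\lambda}\Bigl(1-\sum_im_i\nu_i\Bigr)+|\lambda|m_4+\#\{\nu\in\lambda:\nu_2=\nu_3<\nu_4\}.
\]

Consider a vertex, with solid partition $\pi$. Here $s^4_\alpha=0$ and $\rk\chi(a_\alpha)$ is the renormalized volume $|\pi|$. Let $L_k$ be the character of the $k$-th leg. For $N\gg0$, let $\pi^{\mathrm{nor}}$ and $\pi_k$ be the intersections of $\pi$ and of this leg with $[0,N]^4$. Put $Y=Z_\pi-L_4$ and $C=\overline{P_{123}}\,\overline YZ_{\pi_4}$. Monavari's sign refers to the restriction to $\TT$ of $\vv'=\vv^4_\alpha-C+C^\dagger$. Since $\rk C=0$, we have $\langle\vv'\rangle=\langle\vv^4_\alpha\rangle$. Writing $\|V\|=V\overline V$, we find
\[
\vv'=Z_{\pi^{\mathrm{nor}}}-\sum_kZ_{\pi_k}-\overline{P_{123}}\Bigl(\|Y+Z_{\pi_4}\|-\|Z_{\pi_4}\|-\sum_{k\le3}\|L_k\|\Bigr)-\overline{P_{1234}}\;\overline{(L_4-Z_{\pi_4})}\,Y .
\]
Substitute $L_k=Z_{\pi_k}+t_k^{N+1}L_k$ and $Z_\pi=Z_{\pi^{\mathrm{nor}}}+\sum_kt_k^{N+1}L_k$. The terms without a tail $t_k^{N+1}L_k$ add up to $\vv^4_{\pi^{\mathrm{nor}}}-\sum_k\vv^4_{\pi_k}$. The others pair the $k$-th tail with a different tail or with $Z_{\pi^{\mathrm{nor}}}-Z_{\pi_k}$. As in \cite[Sec.~2.4]{Mon}, they contain no power of $\kappa$ for $N\gg0$. By Lemma \ref{lem:boxes}, $-\delta(\vv')$ is the number of boxes with $\nu_1=\nu_2=\nu_3<\nu_4$ in $\pi^{\mathrm{nor}}$, minus the corresponding numbers for the $\pi_k$. So $|\pi|+\delta(\vv')$ is Monavari's vertex sign.
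\end{proof}

\section{The global orientation}

\subsection{Orientations and square roots}
Let $V$ be a non-degenerate quadratic space of even dimension. Let $\Or(V)$ be the $\{\pm1\}$-torsor generated by the maximal isotropic subspaces, with the relations $[\Lambda']=(-1)^{\dim\Lambda/(\Lambda\cap\Lambda')}[\Lambda]$. For isotropic $K\subset V$, taking preimages identifies $\Or(K^\perp/K)$ with $\Or(V)$.

A \emph{quadratic complex} on a scheme $B$ is a perfect complex $E$ of even rank, with a map $E\otimes E\to\oO_B$ inducing a non-degenerate graded-symmetric pairing on the cohomology of every fibre. A \emph{strict model} is a bounded complex of vector bundles representing $E$, with a non-degenerate graded-symmetric chain pairing that induces the same fibrewise pairings. In a strict model, $H^0(E_b)=K^\perp/K$, where $K$ is the image of $E^{-1}_b$. This identifies
\[
\Or(E)=\bigsqcup_{b\in B}\Or(H^0(E_b))
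\]
with the orientation double cover of the orthogonal bundle $E^0$.

\begin{lemma}\label{lem:models}
Strict models exist locally, and they all define the same topology on $\Or(E)$.
\end{lemma}
\begin{proof}
Near $b$, represent $E$ by a complex $E_1$ whose differentials vanish at $b$. Represent the pairing by a chain map and symmetrize it. The result is non-degenerate at $b$, hence near $b$.

Let $E_2$ be another strict model. Near $b$, a quasi-isomorphism $E_1\to E_2$ is a split injection on which the pairing of $E_2$ is non-degenerate. So $E_2=E_1\perp C$ with $C$ acyclic. The image of $C^{-1}$ is a maximal isotropic subbundle of $C^0$. Thus $E_2$ defines the same topology as $E_1$ with the restricted pairing. Finally, the two pairings on $E_1$ agree at $b$, so the segment joining them consists of strict models near $b$. Transport along this segment identifies the two covers. It respects the identifications with $\Or(E)$, since $K$ and $K^\perp$ do not change along the segment.
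\end{proof}

Suppose now that $B$ is a point and that $E$ is $\BT$-equivariant, with each weight $w$ paired with $w^\dagger$. Choose an equivariant strict model and an invariant maximal isotropic subspace $\Lambda\subset E^0$. One obtains such a $\Lambda$ by selecting one weight from each pair $\{w,w^\dagger\}$. Then
\[
\vv_\Lambda=-[\Lambda]-\sum_{k<0}(-1)^k[E^k]\in R
\]
is a square root of $-[E]$. For any square root $\vv$ of $-[E]$, define
\[
o(\vv)=(-1)^{\phi(\vv-\vv_\Lambda)}[\Lambda]\in\Or(E).
\]
This does not depend on $\Lambda$, because $\Lambda/(\Lambda\cap\Lambda')$ is dual to $\Lambda'/(\Lambda\cap\Lambda')$. It does not depend on the model either: if $\Lambda\supset K$, then $\vv_\Lambda$ equals $\vv_{\Lambda/K}$ computed in the model $H^*(E)$. In an equivariant family over a base with trivial action, the local models of Lemma \ref{lem:models} can be built weight by weight. Hence $o(\vv)$ is a continuous section in such a family.

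We use two facts from Oh-Thomas theory, for the quadratic complex $\Rhom_\pi(\mathcal I,\mathcal I)_0[2]$ of the universal ideal sheaf. First, it has a 3-term strict model on each component of $H$, and the orientations of $H$ are the sections of its cover $\Or$ \cite[Props.~4.1, 4.2]{OT}. Second, if the orientation at $Z\in H^\TT$ is $\pm[\Lambda]$, with $\Lambda\subset\Ext^2(I_Z,I_Z)_0$ invariant, then
\[
\ww(Z)=\pm\, e^\TT(\Lambda)/e^\TT\bigl(\Ext^1(I_Z,I_Z)_0\bigr).
\]
This is \cite[Thm.~7.1]{OT} together with Proposition \ref{prop:movable}; see also \cite[Sec.~1.4]{KR}. By \eqref{eq:bracket}, for any square root $\vv$ of $T_Z^\vir$,
\begin{equation}\label{eq:weight}
\text{the orientation $\pm o(\vv)$ at $Z$ gives }\ \ww(Z)=\pm\langle\vv\rangle .
\end{equation}
In particular $\ww(Z)\neq0$.

\subsection{Invariant curves}
Consider an equivariant map $\BP^1\to H$, where $\BT$ acts non-trivially on $\BP^1$. Let $Z_0$ and $Z_\infty$ be the images of the fixed points. Linearize $\oO(-1)$ with weight $1$ at $0$, let $t^\mu\ne1$ be its weight at $\infty$, and put $y=t^\mu-1$.

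\begin{prop}\label{prop:transport}
We have $[\oO_{Z_\infty}]-[\oO_{Z_0}]=yA$ for a unique $A\in G$. Let $G'\to G$ be a homomorphism of abelian groups, and let $k\colon G'\times G'\to R$ be biadditive with $k(a,b)+k(b,a)^\dagger=\chi(a,b)$. Put $\vv(a)=\chi(a)-k(a,a)$. Suppose that $a,b\in G'$ lift $[\oO_{Z_0}]$ and $yA$, and that $u$ is a square root of $\chi(A,A)$. Then parallel transport along $\BP^1$ takes $o(\vv(a))$ to
\[
(-1)^{\rk k(b,a)+\phi(k(b,b)-y\overline yu)}\,o(\vv(a+b)).
\]
\end{prop}
\begin{proof}
Beilinson's resolution of the diagonal of $\BP^1$ presents the family of ideal sheaves $\mathcal I$ as the cone of an equivariant map
\[
f\colon A\boxtimes\oO(-1)\to B\boxtimes\oO .
\]
Here $B$ is the derived pushforward of $\mathcal I$ to $X$, and $A$ is that of $\mathcal I(-1)$, twisted by a character. Outside a compact subset of $X$, $A$ vanishes and $B$ is $\oO_X$. Restricting to $0$ and $\infty$ gives $[I_{Z_0}]=B-A$ and $[I_{Z_\infty}]=B-t^\mu A$. With Lemma \ref{lem:basis}, this proves the first claim.

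Let $\mathcal J$ be the cone of $zf$ on $X\times\BP^1\times\BA^1$, where $\BT$ fixes the coordinate $z$ of $\BA^1$. The trace-free part of $\Rhom(\mathcal J,\mathcal J)$ has proper support over $\BP^1\times\BA^1$. By Serre duality, $E=\Rhom_\pi(\mathcal J,\mathcal J)_0[2]$ is a quadratic complex. The base is simply connected, and the sections $o(\vv)$ are continuous along $\{0\}\times\BA^1$ and $\{\infty\}\times\BA^1$. So we may compute the transport at $z=0$.

There $\mathcal J$ is a direct sum. Hence $E$ is the orthogonal sum of a constant complex $E_0$ and of the hyperbolic complex on $C\otimes\oO(-1)$, where $C=\RHom(B,A[1])[2]$. Replace $E_0$ and $C$ by their cohomology. Take the maximal isotropic subbundle $\Lambda=\Lambda_0\oplus(C^0\otimes\oO(-1))$, with $\Lambda_0$ constant and invariant. At the fixed point where $\oO(-1)$ has weight $x$,
\[
\vv_\Lambda=\vv_{\Lambda_0}+x\chi(B,A)+xU-(xU)^\dagger,\qquad U=\sum_{j>0}(-1)^j[C^j].
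\]
Since $\rk(xU)$ is independent of $x$, the transport takes $o(\vv)$ to $o(\vv+y\chi(B,A))$. Finally, $B=\oO_X-a+A$ and $y\overline y=-y-\overline y$, so
\[
\vv(a)+y\chi(B,A)-\vv(a+b)=\bigl(k(b,a)-k(b,a)^\dagger\bigr)+\bigl(k(b,b)-y\overline yu\bigr)+\bigl(yu^\dagger-(yu^\dagger)^\dagger\bigr).
\]
Apply $\phi$, noting that $\rk y=0$.
\end{proof}

By an \emph{invariant curve} we mean a proper curve that is the closure of an orbit. Its normalization is $\BP^1$.

\begin{lemma}\label{lem:extend}
Suppose that an orientation $o_Z$ is given at each $Z\in H^\TT$, compatibly with parallel transport along all invariant curves. Then the $o_Z$ extend to an orientation of $H$.
\end{lemma}
\begin{proof}
Let $Y$ be a connected quasi-projective scheme with a torus action and finitely many fixed points. Assume that $\lim_{z\to0}\xi(z)x$ exists for all $x\in Y$ and all cocharacters $\xi$ in a non-empty open cone. We claim that any two fixed points are joined by a chain of invariant curves.

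Two irreducible components that meet share a fixed point, so we may assume that $Y$ is integral. Take an equivariant projective resolution $Y'\to Y$, a linearized ample bundle on $Y'$, and a generic $\xi$ in the cone. The Bia{\l}ynicki-Birula cells cover $Y'$, and exactly one fixed component has an open cell. Any other fixed component has a normal weight $\mu$ that is negative on $\xi$. The fixed locus of $\ker\mu$ then contains a 1-dimensional orbit tending to that component as $z\to\infty$. Its limit as $z\to0$ exists and lies in another fixed component. At each such step the $\xi$-weight of the ample bundle changes strictly, always in the same direction. So repeating the step leads to the component with the open cell. Each fixed component maps to a point of $Y$, and the claim follows.

The claim applies to every connected component $Y$ of $H$. Indeed, $X$ is projective over an affine variety contracted by an open cone of cocharacters, so flat limits of proper subschemes are proper. The orientation cover $\widetilde Y\to Y$ is finite \'etale, and the action lifts to it after composing with the squaring map of $\BT$. If $\widetilde Y$ were connected, the claim would give a chain of invariant curves from $o_Z$ to $-o_Z$, contrary to the hypothesis. So the cover is trivial. By the claim for $Y$, all the $o_Z$ lie on one sheet.
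\end{proof}

\subsection{The correction term}
Fix a total order on the rays, and put
\[
h=\sum_\tau h_\tau^{\max\tau},\qquad s=\sum_\tau s_\tau^{\max\tau},\qquad \epsilon(d,d')=\rk h(\oO_d,\oO_{d'}).
\]
If $d^{\,p}$ denotes the part of $d$ supported on the faces with largest index $p$, then
\begin{equation}\label{eq:eps}
\epsilon(d,d')=\sum_p\rk\chi_p(\oO_{d^{\,p}},\oO_{d'^{\,p}})+\sum_{p<q}d^{\,p}\cdot d'^{\,q},
\qquad \epsilon(d,d')+\epsilon(d',d)=d\cdot d'.
\end{equation}

Let $D_p$ be compact. A character $\mu\in n_p^\perp\subset M$ is a rational function on $D_p$, with divisor $r=\sum_jr_jV_{pj}$, where $r_j=\langle\mu,n_j\rangle$. These divisors form a lattice $\Rel_p\subset\BZ^F$. For $r\in\Rel_p$ set
\[
\theta_p(r)=\sum_{j<p}\tfrac12r_jV_{pj}^2+\sum_{j>p}r_j+\sum_{j<k,\ p<k}r_jr_k\,(1+D_k\cdot V_{pjk})\in\BZ/2 .
\]
The first two sums run over faces $\{p,j\}$ and the last over edges $\{p,j,k\}$.

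Setting $c^{pp}_\tau=0$, the formulas of Theorem \ref{thm:canonical} and \eqref{eq:canonical} give
\begin{equation}\label{eq:theta}
\theta_p(r)-\sum_j\tfrac12r_jV_{pj}^2=\sum_{\tau\ni p}c_\tau^{p,\max\tau}(r)=\phi\bigl(h(\oO_r,\oO_r)-\chi_p(\oO_r,\oO_r)\bigr).
\end{equation}
Because $r$ is a principal divisor, $r\cdot d=0$ for all $d$. For the same reason, the non-equivariant class of $\oO_r$ on $D_p$ has dimension at most 1. Its curve class is $\operatorname{ch}_2=-\frac12\sum_jr_jD_j^2|_{D_p}$.

\begin{lemma}\label{lem:Q}
The sum $\Rel=\sum_p\Rel_p$ is direct and is a direct summand of $\BZ^F$. There is a function $Q\colon\BZ^F\to\BZ/2$ with $Q(0)=0$ and
\begin{equation}\label{eq:Q}
Q(d+r)-Q(d)=\epsilon(r,d)+\theta_p(r)\qquad\text{for all compact $D_p$, }r\in\Rel_p,\ d\in\BZ^F.
\end{equation}
Explicitly, for $d_0$ in a fixed complement of $\Rel$ and $r=\sum_pr_{(p)}$ with $r_{(p)}\in\Rel_p$, one can take
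\[
Q(d_0+r)=\epsilon(r,d_0)+\theta(r),\qquad \theta(r)=\sum_p\theta_p(r_{(p)})+\sum_{p<q}\epsilon(r_{(p)},r_{(q)}).
\]
\end{lemma}
\begin{proof}
For the first claim it suffices to show that $\bigoplus_pn_p^\perp\to\BZ^F$ is injective modulo every prime. Let $(\mu_p)$ lie in the kernel modulo a prime, and put $\mu_i=0$ for non-compact $D_i$. Then $\langle\mu_i,n_j\rangle+\langle\mu_j,n_i\rangle=0$ for every cone $\{i,j\}$. If three of the $\mu_i$ of a maximal cone vanish, then the fourth vanishes on a basis, so it is zero too. Start from a triangle on the boundary of the polytope and pass through adjacent tetrahedra. This shows that all $\mu_i$ vanish.

For $r,r'\in\Rel_p$ we have $\rk\chi_p(\oO_r,\oO_{r'})=0$ for dimension reasons. So \eqref{eq:theta} gives $\theta_p(r+r')=\theta_p(r)+\theta_p(r')+\epsilon(r,r')$. By \eqref{eq:eps}, $\epsilon$ is symmetric modulo 2 on $\Rel$. Hence
\begin{equation}\label{eq:thetapolar}
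\theta(r+r')=\theta(r)+\theta(r')+\epsilon(r,r')\qquad\text{for } r,r'\in\Rel,
\end{equation}
and \eqref{eq:Q} follows.
\end{proof}

\begin{theorem}\label{thm:global}
Let $X$ be a toric Calabi-Yau 4-fold and let $Q$ satisfy \eqref{eq:Q}. Then $H$ has an orientation such that, for every $Z\in H^\TT$ with 2-cycle $d$,
\[
\ww(Z)=(-1)^{Q(d)}\prod_\tau\ww_\tau^{\max\tau},
\]
where $\tau$ runs over the vertices, edges and faces.
\end{theorem}
\begin{proof}
For $a=[\oO_Z]$ set
\[
o_Z=(-1)^{\rk\chi(a)+s(a)+Q(d(a))}\,o\bigl(\chi(a)-h(a,a)\bigr).
\]
By \eqref{eq:weight} and Lemma \ref{lem:extend}, we must show that the $o_Z$ are parallel along invariant curves. The number $\rk\chi(a)$ is constant along such a curve.

Fix $y=t^\mu-1\ne0$. For $A\in G$ with $b=yA\in G_{\le2}$, put $r=d(b)$ and
\[
\Psi(A)=\phi\bigl(h(b,b)-y\overline yu\bigr)+s(b),
\]
where $u$ is a square root of $\chi(A,A)$. The choice of $u$ is irrelevant, since $\rk y=0$. By \eqref{eq:spolar},
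\[
s(a+b)-s(a)=s(b)+\rk h(b,a)+\epsilon(r,d(a)).
\]
So, by Proposition \ref{prop:transport} with $G'=G_{\le2}$ and $k=h$, it suffices to prove that
\begin{equation}\label{eq:goal}
Q(d+r)-Q(d)=\epsilon(r,d)+\Psi(A)\qquad\text{for all }d\in\BZ^F .
\end{equation}

For $A+A'$ we may use the square root $u+u'+\chi(A',A)$. The cross terms contribute $\rk h(b,b')$ to $\phi$, and $\rk h(b,b')+\epsilon(r,r')$ to $s$. Thus
\[
\Psi(A+A')=\Psi(A)+\Psi(A')+\epsilon(r,r'),
\]
and the classes $A$ satisfying \eqref{eq:goal} form a group.

The quotient $G/G_{\le2}$ is a sum of copies of $\BZ[t^{\pm1}]$, one for each compact $D_p$, on which $y$ acts by $t^{\langle\mu,n_p\rangle}-1$. Hence the classes $A$ with $yA\in G_{\le2}$ are spanned by basis elements $e_{\rho,\nu}$ of two kinds:
\begin{itemize}
\item $|\rho|\ge2$, in which case $r=0$;
\item $\rho=\{p\}$ with $\mu\in n_p^\perp$, in which case $r\in\Rel_p$ is minus the divisor of $\mu$.
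\end{itemize}
In both cases pick $p\in\rho$ and take $u=\chi_p(A,A)$. Then $b\in G_p$, and $y\overline yu=\chi_p(b,b)=\sum_{\tau\ni p}h^p_\tau(b,b)$. Using \eqref{eq:canonical} to change every axis to $p$, we get
\[
\Psi(A)=\sum_{\tau\ni p}\bigl(c_\tau^{p,\max\tau}(r)+s^p_\tau(b)\bigr)
=\sum_{\tau\ni p}c_\tau^{p,\max\tau}(r)+\rk\chi_p(b-\oO_r,\oO_r)+D_p\cdot(b-\oO_r).
\]
The last two terms depend only on non-equivariant classes on $D_p$, and $b=yA$ is non-equivariantly zero. If $r=0$, this gives $\Psi(A)=0$. If $r\in\Rel_p$, the two terms are $0$ and $\frac12\sum_jr_jV_{pj}^2$, so $\Psi(A)=\theta_p(r)$ by \eqref{eq:theta}. In both cases \eqref{eq:goal} holds.
\end{proof}

\begin{corollary}
If $X$ has no compact divisor, then $H$ has an orientation with $\ww(Z)=\prod_\tau\ww_\tau^{\max\tau}$. For every $X$, the sign rules conjectured in \cite{Mon} for points and curves are induced by a global orientation.
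\end{corollary}
\begin{proof}
In the first case $Q=0$ satisfies \eqref{eq:Q}. In the second, use $Q(0)=0$ and Proposition \ref{prop:curves}.
\end{proof}

\section{Locality}

\begin{definition}
A \emph{local rule} on $X$ consists of an orientation of $H$ and of functions $W_\alpha$ on solid partitions, with values in a field containing $H^*_\TT(\pt)$, such that $\ww(Z)=\prod_\alpha W_\alpha(\pi_\alpha)$ for all $Z\in H^\TT$.
\end{definition}

The functions $W_\alpha$ may depend arbitrarily on $X$ and $\alpha$. Every formula for $\ww(Z)$ as a product of vertex, edge and face factors is a local rule: assign each edge and each face to one of its vertices.

\subsection{Existence of local rules}
Let $\Gamma(X)$ be the graph whose nodes are the compact toric divisors, two of them being joined if they meet.

\begin{theorem}\label{thm:local}
If $\Gamma(X)$ is bipartite, and in particular if $X$ has at most two compact divisors, then $X$ admits a local rule.
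\end{theorem}
\begin{proof}
Colour $\Gamma(X)$ white and black. Order the rays so that the non-compact divisors come first, then the white ones, then the black ones. Call a face \emph{shared} if it lies in two compact divisors. The shared faces in a compact $D_p$ are pairwise disjoint; let $B_p$ be their sum. Put $\mathcal L_p=\oO_{D_p}(-B_p)$ if $p$ is black, and $\mathcal L_p=K_{D_p}(-B_p)$ if $p$ is white.

In this proof all Euler forms are non-equivariant. For cycles $n,n'$ supported on $D_p$, define
\[
\beta_p(n,n')=\chi\bigl(D_p,\ \oO_n^\vee\otimes\oO_{n'}^\vee\otimes\mathcal L_p\bigr),
\]
with derived duals and products taken on $D_p$. For $r\in\Rel_p$ the class $\oO_r$ has dimension at most 1, so
\begin{equation}\label{eq:beta1}
\beta_p(r,n)\equiv\chi_p(\oO_r,\oO_n)\pmod 2.
\end{equation}
For a shared face $S\subset D_p$, the identity $\oO_S^\vee=-\oO_S(S)$ and Serre duality give
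\begin{equation}\label{eq:beta2}
\beta_p(S,n)=\begin{cases}-\chi_p(\oO_n,\oO_S)&p\text{ black},\\ \chi_p(\oO_S,\oO_n)&p\text{ white}.\end{cases}
\end{equation}
Let $\beta(d,d')=\sum_p\beta_p(d^{\,p},d'^{\,p})$, summed over compact $D_p$. This form is symmetric and vanishes on pairs of disjoint faces.

We claim that $\beta(r,d)\equiv\epsilon(r,d)$ for $r\in\Rel_p$. If $p$ is black, then $r=r^p$, and the claim follows from \eqref{eq:eps} and \eqref{eq:beta1}. If $p$ is white, then $r=r^p+\sum_qr^q$, where $q$ is black and $r^q$ is a multiple of the shared face $V_{pq}$. By \eqref{eq:beta1} and \eqref{eq:beta2}, $\beta_p(r^p,d^{\,p})\equiv\chi_p(\oO_{r^p},\oO_{d^{\,p}})$. For black $q$ we have $0=r\cdot d^{\,q}=(r^p+r^q)\cdot d^{\,q}$. So \eqref{eq:beta2} and \eqref{eq:serre} give
\[
\beta_q(r^q,d^{\,q})=\chi_q(\oO_{r^q},\oO_{d^{\,q}})-r^q\cdot d^{\,q}=\chi_q(\oO_{r^q},\oO_{d^{\,q}})+r^p\cdot d^{\,q}.
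\]
These terms add up to \eqref{eq:eps}, since divisors of the same colour are disjoint. This proves the claim.

Now let
\[
Q_0(d)=\sum_{\{S,S'\},\,S\neq S'}\beta(S,S')d_Sd_{S'}+\sum_S\beta(S,S)\binom{d_S}2 ,
\]
so that $Q_0(d+d')=Q_0(d)+Q_0(d')+\beta(d,d')$. By the claim and \eqref{eq:thetapolar}, $\theta-Q_0$ is additive on $\Rel$. By Lemma \ref{lem:Q} it extends to a homomorphism $\ell\colon\BZ^F\to\BZ/2$. Then $Q=Q_0+\ell$ satisfies \eqref{eq:Q}. Each term of $Q$ involves only faces through a common vertex, so Theorem \ref{thm:global} gives a local rule.
\end{proof}

\subsection{An obstruction to local rules}

\begin{theorem}\label{thm:nonlocal}
Suppose that three compact toric divisors of $X$ have a common point, and that their three pairwise intersections have odd topological Euler characteristic. Then $X$ admits no local rule. There is such an $X$ with exactly three compact divisors.
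\end{theorem}
\begin{proof}
Assume that a local rule is given. Consider a vertex $\alpha=\{i,j,k,l\}$ for which $S=V_{ij}$ and $S'=V_{kl}$ are compact. Set
\[
g(S,S')=e^\TT(T_{\pt_\alpha}S)-e^\TT(T_{\pt_\alpha}S'),\qquad
[ij|kl]=\frac{W_\alpha(S\cup S')\,W_\alpha(\emptyset)}{W_\alpha(S)\,W_\alpha(S')\,g(S,S')} .
\]
All factors are non-zero, because the weights $\ww(Z)$ are. By construction $[kl|ij]=-[ij|kl]$.

\emph{Step 1: sliding one surface along the other.} Let $D_p$ and $S'=V_{kl}$ be compact. Suppose that $\{p,k,l\}$ is an edge, with vertices $\alpha=\{p,j,k,l\}$ and $\alpha'=\{p,j',k,l\}$. We show that
\begin{equation}\label{eq:slide}
[pj|kl]=[pj'|kl].
\end{equation}

The coordinate $x_j$ of $U_\alpha$ is a rational function on $D_p$, which restricts to an isomorphism from $L=V_{pkl}=S'\cap D_p$ to $\BP^1$. It defines a pencil of surfaces $\Sigma_z\subset D_p$. Each $\Sigma_z$ meets $S'$ transversally in a single point $\pt_z\in L$. So $Z_z=\Sigma_z\cup S'$ is also a flat equivariant family over $\BP^1$, with
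\[
[\oO_{Z_z}]=[\oO_{S'}]+\bigl([\oO_{\Sigma_z}]-[\oO_{\pt_z}]\bigr).
\]
The differences $[\oO_{\Sigma_\infty}]-[\oO_{\Sigma_0}]$ and $[\oO_{\pt_\infty}]-[\oO_{\pt_0}]$ are $\pm y$ times classes of line bundles on $D_p$ and on $L$. So for both families the class $A$ of Proposition \ref{prop:transport} lies in $G_p$.

Apply that proposition to $G'=G_k\oplus G_p$, with $\oO_{S'}$ in the first summand and with the form
\[
\bigl((a_1,a_2),(b_1,b_2)\bigr)\longmapsto\chi_k(a_1,b_1)+\chi(a_1,b_2)+\chi_p(a_2,b_2).
\]
This form is sesquilinear over $R$. Taking $b=(0,yA)$ and $u=\chi_p(A,A)$, the sign in the proposition is therefore $+1$. By \eqref{eq:weight}, for any orientation,
\[
\frac{\ww(Z_\infty)\,\ww(\Sigma_0)}{\ww(Z_0)\,\ww(\Sigma_\infty)}
=\frac{\langle\vv(Z_\infty)-\vv(\Sigma_\infty)-\vv(S')\rangle}{\langle\vv(Z_0)-\vv(\Sigma_0)-\vv(S')\rangle}
=\frac{g(V_{pj'},S')}{g(V_{pj},S')}.
\]
For the last equality, each difference of square roots is the expression \eqref{eq:planes} at $\pt_z$, with $p$ in the role of $4$, and we use \eqref{eq:antisym}.

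Now compute the left side with the local rule. On a chart that misses $S'$ we have $Z_z=\Sigma_z$. On a chart that misses $D_p$, both families are constant. So only $\alpha$ and $\alpha'$ contribute. On $U_\alpha$, the subschemes $\Sigma_0,\Sigma_\infty,Z_0,Z_\infty$ are $V_{pj},\ \emptyset,\ V_{pj}\cup S',\ S'$. On $U_{\alpha'}$ they are $\emptyset,\ V_{pj'},\ S',\ V_{pj'}\cup S'$. Comparing the two computations gives \eqref{eq:slide}. By antisymmetry, the same move may be applied to the second entry.

\emph{Step 2: exchanging the surfaces.} Let $D_p$ and $D_q$ be compact, and suppose that $V_{pq}$ has an odd number $n$ of fixed points. These are the vertices $\{p,q,j_c,j_{c+1}\}$ with $c\in\BZ/n$. Sliding the two entries alternately, $n$ times in total, gives
\[
[pj_0|qj_1]=[pj_2|qj_1]=[pj_2|qj_3]=\dots=[pj_{n+1}|qj_n]=[pj_1|qj_0].
\]
Let $D_1,D_2,D_3$ be as in the statement, and choose a vertex $\{1,2,3,4\}$. Applying the last identity to $V_{23}$, $V_{12}$ and $V_{13}$ in turn, we obtain
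\[
[12|34]=[24|13]=[23|14]=[34|12]=-[12|34].
\]
This is a contradiction.

\emph{Step 3: an example.} In the lattice $\BZ^4$, with basis $e_1,\dots,e_4$, consider the polytope
\[
\Delta=\{x\in\mathbb R^4:\ x_1+\dots+x_4=1,\quad x_i\ge-1\text{ for all }i,\quad x_4\le1\}.
\]
Its interior lattice points are $e_1,e_2,e_3$. The hyperplanes $x_i\in\BZ$ cut $\Delta$ into unimodular tetrahedra and octahedra. This is the regular subdivision given by the heights $\sum x_i^2$ at the lattice points. Each of the three diagonals of an octahedron divides it into four unimodular tetrahedra.

The tetrahedron $\operatorname{conv}(e_1,\dots,e_4)$ is adjacent to four octahedra $O_l$. The diagonals of $O_l$ join $e_i$ to $e_j+e_k-e_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$. The latter point lies in none of the other three octahedra. Put
\[
\bigl(f(1),f(2),f(3),f(4)\bigr)=(2,4,4,1).
\]
Lower slightly the height of the point of $O_l$ opposite to $e_{f(l)}$, for each $l$. Then perturb all heights generically by a much smaller amount. We obtain a regular unimodular triangulation in which $O_l$ is divided along the diagonal through $e_{f(l)}$. It defines a toric Calabi-Yau 4-fold with exactly three compact divisors $D_1,D_2,D_3$, and these have a common point.

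The segment $[e_i,e_j]$ lies in two of the original tetrahedra and in $O_k$ and $O_l$. Inside $O_l$, it lies in one tetrahedron if $f(l)=k$, and in two otherwise. For $i,j\le3$ we may take $l=4$ and $k\le3$, and exactly one of $f(4)=k$ and $f(k)=4$ holds. So each of $V_{12},V_{13},V_{23}$ has five fixed points.
\end{proof}

\section{Refinements}

\subsection{$K$-theoretic invariants}
Let $[t^\mu]=t^{\mu/2}-t^{-\mu/2}$, extended multiplicatively to virtual representations. In the $K$-theoretic localization formula \cite[Thm.~7.3]{OT}, the weight of a fixed point is obtained by replacing $e^\TT$ with $[\,\cdot\,]$; see \cite[Sec.~3.1]{Mon}. As $[t^{-\mu}]=-[t^\mu]$, equations \eqref{eq:bracket} and \eqref{eq:weight} still hold. The weight \eqref{eq:antisym} becomes $[t_1t_3][t_2t_3]$. It is invariant under $(12)$ and $(34)$ and changes sign under $(13)(24)$, so it can replace $g(S,S')$. Hence Theorems \ref{thm:canonical}, \ref{thm:global}, \ref{thm:local} and \ref{thm:nonlocal} hold in $K$-theory, with the same signs.

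\subsection{Elliptic invariants}
The elliptic weights of \cite[Sec.~3.2]{Mon} are defined by replacing $[t^\mu]$ with an odd theta function. The same four theorems hold for them, for the same reason.

\end{document}
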